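# The powerset functor is the only obstruction: Kleisli laws for ordinary and quantitative relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov, Hofmann, Nora, Schröder and Wild proved that an elementwise bounded set functor has a distributive law over the powerset monad if and only if it preserves weak pullbacks, and that the law is then unique. We replace their size argument by a structure theorem for all set functors. If $F$ has any law other than Barr's, then the powerset functor embeds in $F(X+X\times -)$ for some set $X$. This extends their theorem to a strictly larger class, which is the largest possible one closed under subfunctors and substitutions $A+B\times -$. The proof works over every quantale, and it leads to a classification of all extensions of these functors over integral quantales. For finitary functors, extensions to $[0,\infty]$-valued relations are exactly optimal transport costs, and extensions to Łukasiewicz-valued relations exist exactly for analytic functors.

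## 1. Introduction

### 1.1 Previously known results

An *extension* of a functor $F\colon\mathbf{Set}\to\mathbf{Set}$ is an endofunctor $E$ of $\mathbf{Rel}$ that agrees with $F$ on sets and functions. Extensions correspond bijectively to Kleisli laws $FP\to PF$ over the powerset monad $P$. We call $E$ *monotone* if $r\le s$ implies $Er\le Es$.

By work of Barr, Trnková, and Carboni, Kelly and Wood [2, 11, 4], a monotone extension exists if and only if $F$ preserves weak pullbacks. It is then the Barr extension. Non-monotone extensions also exist [3], and Kurz and Velebil [9] raised the question of uniqueness.

The best previous answer is in [6]. There, $F$ is called *elementwise bounded* if for every set $Y$ there is a set $K_Y$ with $|K_Y|\ge2$ such that every element of $F(Y\times K_Y)$ comes from a subset containing no whole fibre $\{y\}\times K_Y$. Accessible functors and the ultrafilter functor are examples.

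> **Theorem ([6]).** An elementwise bounded functor has an extension if and only if it preserves weak pullbacks, and the Barr extension is then the only one.

That paper also shows that $P$ has exactly three extensions. It leaves real-valued and general quantitative relations as future work.

For relations with values in a quantale $V$, Hofmann [7] constructed lax extensions from suitable maps $FV\to V$. Clementino and Tholen [5] studied which lax extensions arise in this way. For the finite powerset monad, Aristote [1] treated monotone weak distributive laws. These three works assume monotonicity.

### 1.2 New results

**Definition.** A set functor $F$ is *powerset-free* if there are no sets $A,B$ admitting a componentwise injective natural transformation $P\to F(A+B\times-)$.

Quantales are unital and nontrivial, but need not be commutative. Ordinary relations are the case $V=2$.

**Theorem A.** *Let $F$ be any set functor and $V$ any quantale. If $F$ has a non-monotone extension to $V\text{-}\mathbf{Rel}$, then $P$ embeds in $F(X+X\times-)$ for some set $X$. Consequently, for powerset-free $F$:*

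1. *$F$ has an extension to $\mathbf{Rel}$ if and only if it preserves weak pullbacks, and the Barr extension is then the only one.*
2. *If $F$ has an extension to $V\text{-}\mathbf{Rel}$, then $F$ preserves weak pullbacks and the extension agrees with Barr's on ordinary relations. If $V$ has no zero divisors, preservation of weak pullbacks also suffices for existence.*

**Theorem B.**

1. *Every elementwise bounded functor is powerset-free.*
2. *The functor of well-ordered subsets is powerset-free and preserves weak pullbacks, but is not elementwise bounded.*
3. *$F$ is powerset-free if and only if every subfunctor of every $F(A+B\times-)$ has at most one extension to $\mathbf{Rel}$.*

So Theorem A strictly strengthens the theorem of [6] already for $V=2$. Its hypothesis is optimal in the hereditary sense of B(3). The hypothesis is not necessary for an individual functor: Theorem 3.3 is a finer criterion, and Example 4.1 applies it to functors containing $P$.

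For $f\colon X\to Y$ and $\varphi\colon X\to V$, put $(f_!\varphi)(y)=\bigvee_{f(x)=y}\varphi(x)$. Let $k$ be the unit of $V$. Call $\xi\colon FV\to V$ an *evaluation* if the operation $\lambda\varphi=\xi\circ F\varphi$ satisfies
$$
\lambda k=k,\qquad \lambda(\varphi\psi)=(\lambda\varphi)(\lambda\psi),\qquad \lambda(f_!\varphi)=(Ff)_!\,\lambda\varphi . \tag{Ev}
$$
Here $k$ also denotes a constant map, and products are pointwise. These are strict forms of conditions in [7]. A *coupling* of $a\in FX$ and $b\in FY$ is an element of $F(X\times Y)$ whose projections are $a$ and $b$.

**Theorem C.** *Let $V$ be integral, that is, $k=\top$. Let $F$ be powerset-free and preserve weak pullbacks. Then the extensions of $F$ to $V\text{-}\mathbf{Rel}$ correspond bijectively to evaluations, by*
$$
Er(a,b)=\bigvee\{\xi(Fr(t)) : t\text{ is a coupling of }a,b\}.
$$

A functor is *analytic* [8] if it is a coproduct of functors $X\mapsto X^n/\Gamma$, with $n$ finite and $\Gamma\le \mathrm{Sym}(n)$. For a commutative monoid $M$, write $M^{(-)}$ for the functor of finitely supported $M$-valued functions.

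**Theorem D.** *Let $F$ be finitary.*

1. *Let $V=([0,\infty],\ge,+)$. Then $F$ has an extension if and only if it preserves weak pullbacks. In that case its extensions correspond bijectively to natural transformations $m\colon F\to\mathbb R_{\ge0}^{(-)}$, by*
$$
Er(a,b)=\inf_{t\text{ coupling of }a,b}\ \sum_{(x,y)\in\operatorname{supp}t}m(t)(x,y)\cdot r(x,y),\qquad\text{where }0\cdot\infty=\infty .
$$
2. *Let $V=([0,1],\ge,\oplus)$ be the Łukasiewicz quantale, with $u\oplus v=\min(1,u+v)$. Then $F$ has an extension if and only if it is analytic.*

Two further results concern other forms of the problem. For an infinite regular cardinal $\kappa$, let $P_\kappa$ be the monad of subsets of size $<\kappa$. Call a function *$\kappa$-small* if all its fibres have size $<\kappa$.

**Theorem E.** *Suppose that $P_\kappa$ embeds in no $F(A+B\times-)$. Then $F$ has at most one Kleisli law over $P_\kappa$. It has one if and only if it preserves $\kappa$-small maps and sends pullbacks along $\kappa$-small maps to weak pullbacks.*

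**Theorem F.** *Let $\Phi$ be any endofunctor of $V\text{-}\mathbf{Rel}$, not assumed to extend a set functor. If $\Phi$ is not monotone, then $|\Phi Z|\ge 2^{|Z|}$ for all sufficiently large sets $Z$. In particular, an endofunctor of $\mathbf{Rel}$ with $|\Phi Z|<2^{|Z|}$ for arbitrarily large $Z$ is the Barr extension of a set functor.*

## 2. Conventions and a test for monotonicity

We assume the axiom of choice, so set functors preserve surjections.

A quantale $V$ is a complete lattice with a monoid structure that distributes over all joins in each variable. We assume $k\ne\bot$. A $V$-relation $r\colon X\nrightarrow Y$ is a map $X\times Y\to V$. We compose in diagrammatic order:
$$
(r;s)(x,z)=\bigvee_y r(x,y)\,s(y,z).
$$
The resulting category $V\text{-}\mathbf{Rel}$ is the Kleisli category of the monad $X\mapsto V^X$. Extensions to it are defined as for $\mathbf{Rel}$.

Ordinary relations, and in particular functions, are regarded as $\{\bot,k\}$-valued relations. Their converses are written $r^\circ$. The Barr construction sends $f^\circ;g$ to $(Ff)^\circ;Fg$. It does not depend on the span $(f,g)$, because $F$ preserves surjections. A commutative square of functions $p;g=q;h$ is a weak pullback exactly when
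$$
p^\circ;q=g;h^\circ. \tag{1}
$$

Let $\iota_X\colon X\to X+X$ be the first injection and $\nabla_X\colon X+X\to X$ the codiagonal. Given an extension $E$, call $a\in FX$ *good* if
$$
k\le E(\nabla_X^\circ)(a,F\iota_X(a)).
$$
Part (b) of the next lemma is the codiagonal test of [6], here for arbitrary $V$. Part (c) is classical.

**Lemma 2.1.** *Let $E$ be an extension of $F$ to $V\text{-}\mathbf{Rel}$.*

*(a) If $a$ is good, then so is $Ff(a)$ for every function $f$.*

*(b) If all elements are good, then $E$ is monotone.*

*(c) If $E$ is monotone, then $E(f^\circ)=(Ff)^\circ$ for all functions $f$. Hence $E$ agrees with the Barr construction on ordinary relations, and $F$ preserves weak pullbacks.*

*Proof.* (a) Let $f\colon X\to Y$. Apply $E$ to $f;\nabla_Y^\circ=\nabla_X^\circ;(f+f)$. Since $F(f+f)(F\iota_X a)=F\iota_Y(Ff\,a)$, we obtain
$$
E(\nabla_Y^\circ)(Ff\,a,\ F\iota_Y(Ff\,a))\ \ge\ E(\nabla_X^\circ)(a,F\iota_Xa)\ \ge\ k .
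$$

(b) The hypothesis says $F\iota_X\le E(\nabla_X^\circ)$. For $r\le s\colon X\nrightarrow Y$, let $[r,s]\colon X+X\nrightarrow Y$ be $r$ on the first summand and $s$ on the second. Then
$$
Er=F\iota_X;E[r,s]\le E(\nabla_X^\circ);E[r,s]=E(r\vee s)=Es .
$$

(c) From $1\le f;f^\circ$ and $f^\circ;f\le1$ we get $1\le Ff;E(f^\circ)$ and $E(f^\circ);Ff\le1$. Therefore
$$
E(f^\circ)\le E(f^\circ);Ff;(Ff)^\circ\le(Ff)^\circ\le (Ff)^\circ;Ff;E(f^\circ)\le E(f^\circ).
$$
Applying $E$ to (1) shows that $F$ preserves weak pullbacks. ∎

## 3. Extracting a powerset from an extension

The idea is to duplicate every point of $X$ and then delete all the copies, keeping the originals. The composite relation is the identity, so each $a\in FX$ must pass through some intermediate element and return to $a$. For $V=2$ we show that this intermediate element is unique, and that it is compatible with every merging of copies. For general $V$, uniqueness is replaced by an orthogonality relation.

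Fix an extension $E$ of an arbitrary functor $F$, a set $X$, and $a\in FX$. Put $G=F(X\times-)$. For an ordinary relation $r$, put $Hr=E(1_X\times r)$. Then $H\colon\mathbf{Rel}\to V\text{-}\mathbf{Rel}$ is a functor that agrees with $G$ on functions. We regard $a$ as an element of $G1$.

For a pointed set $L$, let $o_L\colon1\to L$ be the base point and $!_L\colon L\to1$ the unique map. For $t\in GL$ define
$$
u_L(t)=H(!_L^\circ)(a,t),\qquad v_L(t)=H(o_L^\circ)(t,a),\qquad w_L(t)=u_L(t)\,v_L(t).
$$

**Lemma 3.1.**

*(a) $\bigvee_{t\in GL}w_L(t)=k$.*

*(b) For every pointed surjection $p\colon L\to M$ and every $t'\in GM$,*
$$
w_M(t')=\bigvee\{w_L(t):Gp(t)=t'\}.
$$

*(c) If $t\ne t'$ in $GL$, then $w_L(t)\,w_L(t')=\bot$.*

*Proof.* Part (a) follows by applying $H$ to $!_L^\circ;o_L^\circ=1$.

For a pointed map $f\colon L\to M$ we have $!_L^\circ=\,!_M^\circ;f^\circ$ and $o_M^\circ=f^\circ;o_L^\circ$. Hence
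$$
u_L(t)=\bigvee_{t'\in GM}u_M(t')\,H(f^\circ)(t',t),\qquad
v_M(t')=\bigvee_{t\in GL}H(f^\circ)(t',t)\,v_L(t). \tag{2}
$$
If $p\colon L\to M$ is surjective, then $p^\circ;p=1$, so
$$
H(p^\circ)(t',t)\ne\bot\ \Longrightarrow\ Gp(t)=t'. \tag{3}
$$

Now let $s\colon M\to L$ and $p\colon L\to M$ be pointed maps with $s;p=1_M$. We claim that
$$
u_L(t)\,H(s^\circ)(t,t')\ne\bot\ \Longrightarrow\ Gp(t)=t'. \tag{4}
$$
Expand $u_L(t)$ by (2) with $f=p$. This yields $t''\in GM$ with $H(p^\circ)(t'',t)\,H(s^\circ)(t,t')\ne\bot$. Since $p^\circ;s^\circ=1_M$, we have $t''=t'$. By (3), $t''=Gp(t)$. This proves (4).

To prove (b), choose a pointed section $s$ of $p$ and put
$$
z(t,t')=u_L(t)\,H(s^\circ)(t,t')\,v_M(t').
$$
By (2) with $f=s$,
$$
\bigvee_t z(t,t')=w_M(t'),\qquad \bigvee_{t'}z(t,t')=w_L(t).
$$
By (4), $z(t,t')=\bot$ unless $t'=Gp(t)$. Thus $z(t,Gp(t))=w_L(t)$, and (b) follows.

The function $z$ depends on $s$ but not on $p$. So the same argument also proves:

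> $(\ast)$ If $w_L(t)\ne\bot$, and $p,q$ are retractions of the same pointed injection into $L$, then $Gp(t)=Gq(t)$.

To prove (c), let $N$ consist of two copies of $L$ glued at the base point, with inclusions $s_1,s_2\colon L\to N$. Let $q\colon N\to L$ be the identity on both copies. Let $p\colon N\to L$ be the identity on the first copy and send the second to the base point. Then $s_2;p=\,!_L;o_L$, so $o_L^\circ;!_L^\circ=p^\circ;s_2^\circ$. Consequently
$$
v_L(t)\,u_L(t')\le\bigvee_{c\in GN}H(p^\circ)(t,c)\,H(s_2^\circ)(c,t').
$$
Suppose $w_L(t)w_L(t')\ne\bot$. Then for some $c\in GN$,
$$
\big[u_L(t)\,H(p^\circ)(t,c)\big]\ \big[H(s_2^\circ)(c,t')\,v_L(t')\big]\ne\bot .
$$
By (2), the first bracket is at most $u_N(c)$ and the second is at most $v_N(c)$. This has three consequences.

- By (3), $Gp(c)=t$.
- We have $u_N(c)H(s_2^\circ)(c,t')\neq\bot$. So (4), applied to $s_2$ and $q$, gives $Gq(c)=t'$.
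- We have $w_N(c)\ne\bot$. Both $p$ and $q$ are retractions of $s_1$, so $(\ast)$ gives $Gp(c)=Gq(c)$.

Hence $t=t'$. ∎

The following notion depends only on $F$.

**Definition.** A *cloud* at $a\in FX$ is a family $t_L\in F(X\times L)$, indexed by pointed sets, such that $t_1=a$ and $Gp(t_L)=t_M$ for every pointed surjection $p\colon L\to M$. It is *proper* if $t_2\ne Go_2(a)$, where $2=\{0,1\}$ has base point $0$.

**Lemma 3.2.** *A proper cloud at $a\in FX$ yields an embedding $P\to F(X+X\times-)$.*

*Proof.* Identify $F(X+X\times K)$ with $G(1+K)$. For $S\subseteq K$, let $\tau_K(S)$ be the image of $t_{1+S}$ under the inclusion $1+S\to1+K$. A map $f\colon K\to K'$ restricts to a pointed surjection $1+S\to1+f[S]$. Hence $\tau$ is natural.

Suppose $y\in S\setminus S'$. Let $q\colon1+K\to2$ send $y$ to $1$ and everything else to $0$. Then $Gq(\tau_KS)=t_2$, whereas $Gq(\tau_KS')=Go_2(a)$. So $\tau_K$ is injective. ∎

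**Theorem 3.3.** *An element that carries no proper cloud is good, for every extension over every quantale. Hence, if every element of $F$ is an image $Ff(a)$ of such an element $a$, then all extensions of $F$ are monotone.*

*Proof.* For $V=2$, Lemma 3.1(a,c) gives exactly one $t_L$ with $w_L(t_L)=k$. By Lemma 3.1(b), these elements form a cloud. For general $V$ we construct a set of clouds.

Let $\Pi_L=\{w_L(t):t\in GL\}\setminus\{\bot\}$. By Lemma 3.1(a,c), $\bigvee\Pi_L=k$, and each $e\in\Pi_L$ satisfies $e=ek=ee$.

The subsets of $V$ form a set. So there is one $\Pi\subseteq V$ with $\Pi_L=\Pi$ for pointed sets $L$ of arbitrarily large cardinality.

Fix $e\in\Pi$ and a pointed set $M$. Choose such an $L$ with a pointed surjection onto $M$. By Lemma 3.1(b), there is $t\in GM$ with $e\le w_M(t)$. This $t$ is unique, since a different $t'$ with the same property would give
$$
e=ee\le w_M(t)w_M(t')=\bot .
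$$
Call it $t^e_M$. Uniqueness and Lemma 3.1(b) show that the family $(t_M^e)$ is preserved by pointed surjections. Also $t_1^e=a$, because $w_1(t)=\bot$ for $t\ne a$. Thus $(t^e_M)$ is a cloud at $a$.

Suppose that no cloud at $a$ is proper. Then $t_2^e=Go_2(a)$ for all $e\in\Pi$, so
$$
k=\bigvee\Pi\le w_2(Go_2(a)).
$$
Since $o_2;o_2^\circ=1$, we have $v_2(Go_2(a))=k$. Therefore $k\le u_2(Go_2(a))$. Under $X\times2\cong X+X$, this says that $a$ is good.

The last assertion follows from Lemma 2.1(a,b). ∎

**Proof of Theorem A.** If $E$ is not monotone, Theorem 3.3 gives a proper cloud, and Lemma 3.2 gives the embedding. For powerset-free $F$, necessity in (1) and (2), and agreement with Barr's extension, now follow from Lemma 2.1(c). Existence in (1) is Barr's theorem.

If $V$ has no zero divisors, the map $V\to2$ that sends exactly the elements other than $\bot$ to $1$ preserves joins, products and the unit. It induces a functor $V\text{-}\mathbf{Rel}\to\mathbf{Rel}$ that fixes functions. Composing it with the Barr extension and the inclusion $\mathbf{Rel}\to V\text{-}\mathbf{Rel}$ gives an extension of $F$. ∎

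## 4. Comparison with elementwise boundedness

**Proof of Theorem B(1).** Let $F$ be elementwise bounded and let $\tau\colon P\to F(A+B\times-)$ be natural. We show that $\tau_2(\{0\})=\tau_2(\{1\})$.

For a set $L$, define $\mathrm{ev}\colon B\times L^B\to B\times L$ by $\mathrm{ev}(b,g)=(b,g(b))$. For $S\subseteq L^B$ put
$$
\theta_L(S)=F(1_A+\mathrm{ev})(\tau_{L^B}(S))\in F(A+B\times L).
$$
A family of maps $f_b\colon K\to L$, indexed by $b\in B$, induces maps $\hat f\colon A+B\times K\to A+B\times L$ and $f_*\colon K^B\to L^B$. Naturality of $\tau$ gives
$$
F\hat f(\theta_K(S))=\theta_L(f_*[S]),\qquad \theta_L(\{\mathrm{const}_j\})=\tau_L(\{j\}). \tag{5}
$$

Take $K=K_{A+B}$ and $c=\theta_K(K^B)$. Lift $c$ along the evident surjection $(A+B)\times K\to A+B\times K$, and apply elementwise boundedness to the lift. This gives a map $\sigma\colon B\to K$ such that $c$ comes from the complement $C$ of the graph of $\sigma$ in $A+B\times K$.

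Fix $j\in\{0,1\}$. Let $f_b\colon K\to2$ send $\sigma(b)$ to $1-j$ and everything else to $j$. Each $f_b$ is surjective, so (5) gives $F\hat f(c)=\theta_2(2^B)$.

On $C$, the map $\hat f$ agrees with the one induced by the constant maps with value $j$. So (5) also gives $F\hat f(c)=\tau_2(\{j\})$. Hence $\tau_2(\{j\})=\theta_2(2^B)$ for both values of $j$. ∎

**Proof of Theorem B(2).** Let $WX$ be the set of subsets of $X$ equipped with a well-order. Let $Wf$ send $(S,<)$ to $f[S]$, ordered by comparing least preimages. Equivalently, $WX$ consists of transfinite lists without repetitions, and $Wf$ applies $f$ and keeps first occurrences. This is a functor.

*$W$ is not elementwise bounded.* A well-ordering of all of $1\times K_1$ comes from no proper subset.

*$W$ is powerset-free.* Let $\tau\colon P\to W(A+B\times-)$ be natural. Then $\tau_2(2)$ is invariant under the swap of $2$. Well-orders have no nontrivial automorphisms, so every entry of $\tau_2(2)$ is fixed by the swap and therefore lies in $A$. The images of $\tau_2(2)$ under the two constant maps $2\to2$ thus coincide. These images are $\tau_2(\{0\})$ and $\tau_2(\{1\})$.

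*$W$ preserves weak pullbacks.* Let $f\colon X\to Z$ and $g\colon Y\to Z$. Suppose that $S\in WX$ and $T\in WY$ have the same image $U\in WZ$. For $z\in U$, let $x_z\in S$ and $y_z\in T$ be its least preimages.

Embed $S$ and $T$ in $X\times_ZY$ by $x\mapsto(x,y_{f(x)})$ and $y\mapsto(x_{g(y)},y)$. The two copies meet exactly in $\{(x_z,y_z):z\in U\}$, and both induce the order of $U$ there.

Two linear orders that agree on their intersection extend to a linear order on their union. Here the result is a well-order, since it is a union of two well-ordered subsets. The least preimage of $x\in S$ under the first projection is its embedded copy, and likewise for $T$. So this element of $W(X\times_ZY)$ projects to $S$ and $T$. ∎

By Theorem A, $W$ has exactly one Kleisli law over $P$.

**Proof of Theorem B(3).** Powerset-free functors are closed under subfunctors. They are also closed under $F\mapsto F(A+B\times-)$, because
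$$
A+B\times(A'+B'\times K)\cong(A+B\times A')+(B\times B')\times K .
$$
So Theorem A gives one implication.

Conversely, if $F$ is not powerset-free, some $F(A+B\times-)$ has a subfunctor isomorphic to $P$. This subfunctor has at least two extensions: Barr's, and the one sending $r$ to the function $S\mapsto r[S]$. ∎

**Example 4.1 (functors containing $P$).** Let $R=[0,\infty]$ or $R=\mathbb N\cup\{\infty\}$. Let $FX=R^X$, with $Ff$ given by summation over fibres. This functor contains $P$, via $S\mapsto\infty\cdot1_S$. Nevertheless Theorem 3.3 applies.

Every element of $FY$ is the image of a finite-valued element of $F(Y\times\mathbb N)$. Let $(t_L)$ be a cloud at a finite-valued $a\in FX$, and let $L$ be infinite. By symmetry, $t_L(x,-)$ is constant away from the base point. Its sum is $a(x)<\infty$, so that constant is $0$. Mapping $L$ onto $2$ shows that the cloud is not proper.

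The functor does not preserve weak pullbacks. The constant functions $1$ on $\omega$ and on $\omega_1$ both have total mass $\infty$. A coupling would have countably many rows, each with sum $1$, and hence countable support. Its second marginal could not be positive on all of $\omega_1$.

Therefore $F$ has no extension to $V\text{-}\mathbf{Rel}$, for any $V$.

**Remark 4.2.** The set $X$ in Theorem A cannot always be taken finite. Relations act on filters, including the improper one, by direct image. This action preserves principal filters. Collapsing all principal filters on each set to one point gives a set functor with a non-monotone extension. Its value on every finite set is a singleton.

## 5. Classification of quantitative extensions

### 5.1 Proof of Theorem C

For $\varphi\colon X\to V$, let $d_\varphi$ be the diagonal $V$-relation with entries $\varphi(x)$. Whenever the types match,
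$$
d_\varphi;d_\psi=d_{\varphi\psi},\qquad f;d_\psi=d_{\psi\circ f};f,\qquad d_\psi;f^\circ=f^\circ;d_{\psi\circ f},\qquad f^\circ;d_\varphi;f=d_{f_!\varphi}. \tag{6}
$$
Every $r\colon X\nrightarrow Y$ factors through $X\times Y$ as $r=\pi_1^\circ;d_r;\pi_2$.

Let $E$ be an extension. It is monotone by Theorem A. Since $V$ is integral, $d_\varphi\le1$, and hence $Ed_\varphi\le1$. So $Ed_\varphi=d_{\lambda\varphi}$ for a unique map $\lambda\varphi\colon FX\to V$.

Apply $E$ to (6), using Lemma 2.1(c). The second identity gives $\lambda(\psi\circ f)=\lambda\psi\circ Ff$. Thus $\lambda\varphi=\xi\circ F\varphi$, where $\xi=\lambda(\mathrm{id}_V)$. The first and fourth identities, together with $E1=1$, give (Ev). Finally,
$$
Er=(F\pi_1)^\circ;d_{\lambda r};F\pi_2, \tag{7}
$$
which is the formula in the theorem.

Conversely, given an evaluation, define $E$ by (7), as in [7]. Suppose $r=f^\circ;d_\varphi;g$, that is, $r=\langle f,g\rangle_!\varphi$. The last axiom of (Ev) gives
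$$
Er=\langle F\pi_1,F\pi_2\rangle_!\,(F\langle f,g\rangle)_!\,\lambda\varphi=(Ff)^\circ;d_{\lambda\varphi};Fg. \tag{8}
$$
In particular $Eg=Fg$ for functions $g$. Also $Ed_\varphi=d_{\lambda\varphi}$, so $E$ determines $\xi$.

Let $s=h^\circ;d_\psi;l$ be composable with $r$, and let $p,q$ be the pullback projections of $g,h$. By (1) and (6),
$$
r;s=(p;f)^\circ;\ d_{(\varphi\circ p)(\psi\circ q)};\ (q;l).
$$
Since $F$ preserves weak pullbacks, the same calculation gives
$$
Er;Es=(F(p;f))^\circ;\ d_{(\lambda\varphi\circ Fp)(\lambda\psi\circ Fq)};\ F(q;l).
$$
By (Ev) and (8), this equals $E(r;s)$. ∎

**Remark 5.1.** Integrality cannot simply be dropped. Let $V$ be the quantale of subsets of a nontrivial group $\Gamma$, and let $F=\Gamma\times-$. Then
$$
Er((g,x),(g',y))=r(x,y)\cap\{g^{-1}g'\}
$$
defines an extension. It can be nonempty for $g\ne g'$, although no coupling exists in that case.

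### 5.2 Finitary functors over chains

Finitary functors are elementwise bounded, hence powerset-free. Suppose that $F$ is finitary and preserves weak pullbacks. Then $F$ preserves injections, inverse images and finite intersections. So every $a\in FX$ comes from a least subset $\operatorname{supp}a$. This subset is finite, and
$$
\operatorname{supp}(Ff(a))=f[\operatorname{supp}a]. \tag{9}
$$

Let $V$ be commutative, integral and linearly ordered. Let $\operatorname{End}V$ be the set of maps $V\to V$ preserving all joins, products and $k$. It is closed under pointwise products. For preservation of joins, this follows from $h(u)h'(v)\le(hh')(u\vee v)$ and the linearity of the order.

Let $M_V$ be the commutative monoid obtained from $\operatorname{End}V$ by adjoining the constant map $k$ as neutral element.

**Proposition 5.2.** *For such $F$ and $V$, evaluations correspond bijectively to natural transformations $m\colon F\to M_V^{(-)}$ with $\operatorname{supp}m(a)=\operatorname{supp}a$ for all $a$. Writing $m_{a,x}=m(a)(x)$, the correspondence is*
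$$
\lambda\varphi(a)=\prod_{x\in\operatorname{supp}a}m_{a,x}(\varphi(x)). \tag{10}
$$

*Proof.* Start with an evaluation. Let $\varphi_{x,v}$ be $v$ at $x$ and $k$ elsewhere, and put $m_{a,x}(v)=\lambda\varphi_{x,v}(a)$. This map preserves products and $k$.

The value $\lambda\varphi(a)$ depends only on the restriction of $\varphi$ to $\operatorname{supp}a$. So $m_{a,x}$ is constantly $k$ for $x\notin\operatorname{supp}a$, and multiplicativity gives (10). Applying (10) to $\varphi_{y,v}\circ f$ gives naturality:
$$
m_{Ff(a),y}=\prod_{f(x)=y}m_{a,x}. \tag{11}
$$

It remains to show that $m_{a,x}$ preserves joins when $x\in\operatorname{supp}a$. Given a family $(v_i)_{i\in I}$, let $f\colon(X\setminus\{x\})+I\to X$ be the inclusion on the first summand and send $I$ to $x$. Let $\varphi$ be $v_i$ at $i$ and $k$ elsewhere. By (Ev),
$$
m_{a,x}\Big(\bigvee_iv_i\Big)=\bigvee_{Ff(b)=a}\lambda\varphi(b).
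$$
For each $i$, the image of $a$ under the section of $f$ through $i$ contributes $m_{a,x}(v_i)$ to the right-hand side. Thus $m_{a,x}(\bigvee v_i)\ge\bigvee m_{a,x}(v_i)$. In particular, all the maps $m_{a,x}$ are monotone.

For the reverse inequality, let $Ff(b)=a$. By (9), the set $J=I\cap\operatorname{supp}b$ is finite and nonempty. Choose $j\in J$ with $v_j$ largest. By (10) and (11),
$$
\lambda\varphi(b)=\prod_{i\in J}m_{b,i}(v_i)\le\prod_{i\in J}m_{b,i}(v_j)=m_{a,x}(v_j).
$$
This also covers $I=\varnothing$, where no such $b$ exists.

Conversely, given $m$, define $\lambda$ by (10). It is monotone and satisfies the first two axioms of (Ev). By (11), $\lambda(\psi\circ f)=\lambda\psi\circ Ff$, so $\lambda$ comes from a map $\xi\colon FV\to V$.

For the third axiom, let $f\colon X\to Y$. The inequality $\varphi\le(f_!\varphi)\circ f$ gives $(Ff)_!\lambda\varphi\le\lambda(f_!\varphi)$.

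Now let $b\in FY$ have support $B$ and come from $b_0\in FB$. Let $s$ range over the maps $B\to X$ with $f(s(y))=y$. Distributing the finite product over joins gives
$$
\lambda(f_!\varphi)(b)=\bigvee_s\prod_{y\in B}m_{b,y}(\varphi(s(y)))=\bigvee_s\lambda\varphi(Fs(b_0))\le\big((Ff)_!\lambda\varphi\big)(b).
$$
So (Ev) holds. The two constructions are mutually inverse by (10). ∎

### 5.3 Proof of Theorem D

In both parts, existence of an extension forces preservation of weak pullbacks, by Theorem A. Inequalities between numbers below refer to the usual order.

**(1)** An endomorphism $h$ is additive and preserves infima. So it is monotone, $h(\infty)=\infty$, and $\inf_nh(1/n)=0$. It follows that $h$ is finite on $[0,\infty)$, and hence linear there.

Thus the endomorphisms are exactly the maps $v\mapsto c\cdot v$ with $0\le c<\infty$, where $c\cdot\infty=\infty$ even for $c=0$. Their pointwise product corresponds to addition of the coefficients.

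A transformation as in Proposition 5.2 therefore gives a natural transformation $F\to\mathbb R_{\ge0}^{(-)}$, by taking coefficients. Conversely, any natural transformation $F\to\mathbb R_{\ge0}^{(-)}$ vanishes outside supports. By (9), it arises from exactly one transformation as in Proposition 5.2. Theorem C and (10) give the stated formula. The zero transformation shows that an extension exists.

**(2)** Let $h$ be an endomorphism. Preservation of infima gives $\varepsilon>0$ with $h(\varepsilon)<1$. On $[0,\varepsilon]$ there is no truncation, so $h$ is additive and monotone there. Hence $h(v)=cv$ on that interval.

Writing any $v$ as a sum of small equal parts gives $h(v)=\min(1,cv)$ everywhere. The condition $h(1)=1$ forces $c\ge1$. Conversely, each such map is an endomorphism. Thus
$$
M_V\cong(\{0\}\cup[1,\infty),+).
$$

Analytic functors preserve weak pullbacks [8]. Counting the occurrences of each point in a tuple gives a transformation $m$ as in Proposition 5.2. So analytic functors have extensions.

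Conversely, suppose that $F$ has an extension, and let $m$ be the corresponding transformation. Write $F=\coprod_{z\in F1}F_z$, where $F_z$ consists of the elements lying over $z$. For $a\in F_zX$, the total mass of $m(a)$ equals that of $m(z)$. Each point of $\operatorname{supp}a$ has mass at least $1$. So the sizes of supports in $F_z$ are bounded.

Let $n$ be the largest such size, and choose $g\in F_z(n)$ with full support. We show that $g$ is generic, in the manner of Joyal [8].

*Claim.* Let $f\colon n\to Z$, $h\colon X\to Z$ and $a\in F_zX$ satisfy $Ff(g)=Fh(a)$. Then there is $l\colon n\to X$ with $Fl(g)=a$ and $h\circ l=f$.

Choose $t\in F(n\times_ZX)$ projecting to $g$ and $a$. By (9), $\operatorname{supp}t$ projects onto $n$. By maximality of $n$, this projection is bijective. So $\operatorname{supp}t$ is the graph of a map $l$, and $t=F\langle1,l\rangle(g)$. This proves the claim.

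Taking $Z=1$ shows that the natural map $X^n\to F_zX$, $l\mapsto Fl(g)$, is surjective.

Taking $a=g$ shows that $Ff(g)=Fh(g)$ holds exactly when $f=h\circ l$ for some $l\colon n\to n$ with $Fl(g)=g$. By (9), such maps $l$ are permutations. They form a group $\Gamma$, and $F_z\cong(-)^n/\Gamma$. ∎

**Corollary 5.3.** *Over $([0,\infty],\ge,+)$:*

1. *The extensions of the finitely supported distribution functor $D$ are exactly the multiples*
$$
Er(\mu,\nu)=c\cdot\inf_{t\text{ coupling of }\mu,\nu}\int r\,dt,\qquad 0\le c<\infty,
$$
*of the Kantorovich–Wasserstein cost, where $c\cdot\infty=\infty$. In particular, that cost is the only extension with $Er(\delta_x,\delta_y)=r(x,y)$.*
2. *The finite powerset functor has exactly one extension, and it takes only the values $0$ and $\infty$.*

*Proof.* Let $m$ be a natural transformation into $\mathbb R_{\ge0}^{(-)}$, and apply naturality to characteristic maps $X\to2$.

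For $D$, this gives $m(\mu)(T)=g(\mu(T))$ for a function $g\colon[0,1]\to\mathbb R_{\ge0}$. Distributions on three points show that $g$ is additive. Being nonnegative, it is linear.

For finite subsets, $m(S)(T)$ takes one fixed value $\gamma$ whenever $S$ meets both $T$ and its complement. A three-element set $S$ gives $\gamma=2\gamma$, so $\gamma=0$. All nonempty sets have the same total mass, and for a two-element set this mass is $2\gamma$. Hence $m=0$. ∎

Milius, Palm and Schwencke [10] proved that every analytic functor has a Kleisli law over every commutative monad on $\mathbf{Set}$. The Łukasiewicz monad $X\mapsto[0,1]^X$ is commutative, so Theorem D(2) supplies the converse.

**Corollary 5.4.** *A finitary set functor has a Kleisli law over every commutative monad if and only if it is analytic.*

## 6. Bounded powerset monads

The proof in [6] duplicates each point $|K_Y|$ times, which need not be possible in the Kleisli category of $P_\kappa$. Lemma 3.1 has no such requirement.

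**Proof of Theorem E.** The Kleisli category $\mathbf{Rel}_\kappa$ consists of the relations in which each point has fewer than $\kappa$ successors. Let $E$ be an extension of $F$ to this category, and let $a\in FX$.

For pointed sets of size $<\kappa$, every relation in the proof of Lemma 3.1 lies in $\mathbf{Rel}_\kappa$. We therefore obtain a unique $t_L$ with $w_L(t_L)=1$ for each such $L$. These elements are compatible with pointed surjections.

If $t_2\ne Go_2(a)$, the construction in Lemma 3.2 embeds $P_\kappa$ in $F(X+X\times-)$, contrary to the hypothesis. Hence every $a$ is good.

The proof of Lemma 2.1 now shows that $E$ is monotone and that $E(f^\circ)=(Ff)^\circ$ for every $\kappa$-small $f$. Each morphism of $\mathbf{Rel}_\kappa$ has the form $f^\circ;g$ with $f$ $\kappa$-small. So $E$ is the restriction of the Barr construction, which proves uniqueness.

For $\kappa$-small $f$, the relation $(Ff)^\circ=E(f^\circ)$ lies in $\mathbf{Rel}_\kappa$. So $Ff$ is $\kappa$-small. In a pullback square with $h$ $\kappa$-small, the opposite side $p$ is also $\kappa$-small. Applying $E$ to (1) shows that the image square is a weak pullback.

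Conversely, assume the two conditions. The first ensures that the Barr construction maps $\mathbf{Rel}_\kappa$ into itself. The second ensures that it respects the composition formula
$$
(f^\circ;g);(h^\circ;l)=(p;f)^\circ;(q;l),
$$
where $f,h$ are $\kappa$-small and $p,q$ are the pullback projections of $g,h$. ∎

**Corollary 6.1.** *The list functor and the finite multiset functor each have exactly one Kleisli law over the finite powerset monad. The functor $D$ has none.*

*Proof.* Each of these functors has a support-preserving natural transformation into $\mathbb R_{\ge0}^{(-)}$, given by multiplicity or probability.

Let $\tau\colon P_\omega\to F(A+B\times-)$ be natural. By symmetry, the mass of $\tau_n(n)$ at $(b,j)$ is a number $g_n(b)$ independent of $j$. A surjection $3\to2$ gives both $g_2(b)=g_3(b)$ and $g_2(b)=2g_3(b)$. So $\tau_2(2)$ is supported in $A$, and hence $\tau_2(\{0\})=\tau_2(\{1\})$. Thus Theorem E applies.

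Lists and multisets preserve weak pullbacks and maps with finite fibres. The map $D2\to D1$ has an infinite fibre. ∎

## 7. Arbitrary endofunctors

The following proof adapts the standard fooling-set lower bound for set disjointness in communication complexity.

**Proof of Theorem F.** Choose $r\le s\colon X\nrightarrow Y$ and elements $a,b$ with $\Phi r(a,b)\not\le\Phi s(a,b)$. Then $X\ne\varnothing$. Let $Z$ be infinite with $|Z|\ge|X|$ and $|Z|\ge|V|$. Label the elements of $Z$ bijectively by $X\times(\{0\}+K)$, where $|K|=|Z|$.

For $S\subseteq K$, let $u_S\colon X\nrightarrow Z$ be the ordinary relation that relates $x$ to $(x,j)$ for all $j\in\{0\}+S$. Define $v_S\colon Z\nrightarrow Y$ by
$$
v_S((x,j),y)=\begin{cases}r(x,y)&\text{if }j\in\{0\}+S,\\ s(x,y)&\text{otherwise.}\end{cases}
$$
Then $u_S;v_T$ equals $r$ if $S\subseteq T$, and equals $s$ otherwise.

Since $\Phi u_S;\Phi v_S=\Phi r$, we can choose $c_S\in\Phi Z$ with
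$$
\Phi u_S(a,c_S)\,\Phi v_S(c_S,b)\not\le\Phi s(a,b).
$$
We claim that $S\mapsto(c_S,\Phi u_S(a,c_S))$ is injective. Otherwise two distinct sets have the same image, and we may name them so that $S\not\subseteq T$. Then
$$
\Phi u_T(a,c_T)\,\Phi v_T(c_T,b)=\Phi u_S(a,c_T)\,\Phi v_T(c_T,b)\le\Phi(u_S;v_T)(a,b)=\Phi s(a,b),
$$
which contradicts the choice of $c_T$.

Hence $2^{|Z|}\le|\Phi Z|\cdot|V|$. Since $|V|\le|Z|$, this gives $|\Phi Z|\ge2^{|Z|}$.

Finally, a monotone endofunctor of $\mathbf{Rel}$ preserves adjoint pairs, and the left adjoints in $\mathbf{Rel}$ are exactly the functions. So it restricts to a set functor. By Lemma 2.1(c), it is the Barr extension of that functor. ∎

The direct-image extension of $P$ shows that the bound $2^{|Z|}$ is attained.
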